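\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\n}{\underline{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\gpd}{\rightrightarrows}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\At}{\mathsf{At}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
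\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\bf MULTIPLE STRUCTURES AND HIGHER STACKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every differentiable $n$-stack is presented by a strict,
finite-dimensional $n$-fold Lie groupoid, and that the $\infty$-category of
these stacks is obtained from $n$-fold Lie groupoids by inverting the
morphisms which are ordinary Morita maps for one of the $n$ structures. We
then show that every Lie $n$-algebroid, integrable or not, is equivalent to an
$n$-fold Lie algebroid. The duality of multiple structures thereby becomes
available for higher stacks; in particular the $n$-shifted cotangent bundle of
any $n$-stack is presented by a symplectic $n$-fold groupoid. Lastly we
determine which $2$-shifted symplectic stacks arise from symplectic double
groupoids.
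\end{abstract}

Lie theory has been carried into higher dimensions in two ways. The older
goes back to Ehresmann and proceeds by iteration. It gives double Lie
groupoids, double vector bundles, double Lie algebroids and their $n$-fold
versions, and it entered Poisson geometry through the cotangent groupoid
\cite{CDW} and the symplectic double groupoids of Lu and Weinstein \cite{LW}.
These \emph{multiple} structures obey their laws exactly. They also have an
exact duality, which Mackenzie \cite{M05} developed for double and triple
vector bundles and proposed for every $n$. The second way relaxes the laws to
homotopies. It gives the \emph{higher} structures: Lie $n$-groupoids
\cite{Hen,Zhu}, Lie $n$-algebroids and differentiable $n$-stacks.

A double Lie groupoid determines a Lie $2$-groupoid \cite{MT}, and one would
like to know how much of the higher theory is reached in this manner. The
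standard example suggests that much is missed. The string $2$-group has
strict models of infinite dimension \cite{BCSS} and weak models of finite
dimension \cite{SP}, but no model as a strict Lie $2$-group of finite
dimension.

We prove here that nothing is missed, for any $n$. In \S\ref{s:cube} we
classify $n$-fold Lie groupoids by certain cubes of stacks. The main results
follow in \S\ref{s:pres}. Every differentiable $n$-stack is the quotient of a
finite-dimensional $n$-fold Lie groupoid, and two such presentations are
joined by $n$ ordinary Morita equivalences, one in each direction
(Theorem~\ref{t:main}). Moreover, inverting these Morita equivalences
recovers all maps of $n$-stacks and all homotopies between them
(Theorem~\ref{t:loc}). Differentiable $n$-stacks could therefore be defined
using only the notions of Lie groupoid and Morita map. In \S\ref{s:codiag} we
express the existence result in terms of Lie $n$-groupoids.

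In \S\ref{s:algd} we prove the infinitesimal counterpart: every Lie
$n$-algebroid is equivalent to one obtained from an $n$-fold vector bundle
with $n$ compatible Lie algebroid structures. No integrability is assumed. In
\S\ref{s:duals} we return to duality and obtain the $n$-shifted cotangent
bundle of any $n$-stack from the ordinary cotangent bundle of a manifold.
In \S\ref{s:symp} we show that a $2$-shifted symplectic $2$-stack comes from
a symplectic double groupoid precisely when it has a Lagrangian cover by a
$1$-stack.

For $n=1$ the description of stacks by localization goes back to Pronk
\cite{Pro}. For $n=2$ the passage from double to higher groupoids is due to
Mehta and Tang \cite{MT}, and was recently extended to bibundles and their
squares by \'Alvarez, Krishna and Ronchi \cite{AKR}. As far as we know, the
converse is new already for $n=2$, both for groupoids and for algebroids. It
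has a well-known precedent in homotopy theory, where there is no question of
smoothness or of dimension: $n$-fold groupoids model $n$-types
\cite{Lod,CHR,BP}. The idea of passing through cubes of fibrations is
Loday's \cite{Lod}. Similar cubes occur as higher extensions in categorical
algebra \cite{EGV} and in the multigerbes of Kottke and Melrose \cite{KM}.

The duality in \S\ref{s:duals} is that of Pradines \cite{Pra}; for double
groupoids see \cite{M99,BCH}. Ronchi \cite{Ron} has constructed the shifted
cotangent bundle of a Lie $2$-groupoid by simplicial methods, leaving
existence open for $n\geq3$. The algebraic theory is due to Calaque
\cite{Cal}. That a Manin triple should be regarded as a pair of Lagrangians,
together with a Lagrangian in their intersection, is an idea found in
Safronov \cite{Saf}, and it lies behind \S\ref{s:symp}.

\section{Multiple Lie groupoids}
\label{s:mult}

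Manifolds are Hausdorff and second countable, with components of bounded but
possibly different dimensions. Groupoids and differentiable stacks are taken
to be nonempty. We write $\n=\{1,\dots,n\}$ and $[m]=\{0,\dots,m\}$.

\begin{df}
An \emph{$n$-fold Lie groupoid} $G$ consists of manifolds $G_S$ for
$S\subseteq\n$, and Lie groupoid structures $G_S\gpd G_{S\setminus i}$ for
$i\in S$, such that the structure maps in each direction $i$ are morphisms
with respect to every other direction, and such that for $S\neq\emptyset$ the
\emph{multiple source map}
\begin{equation}\label{e:source}
G_S\longrightarrow\lim_{R\subsetneq S}G_R
\end{equation}
is a surjective submersion.
\end{df}

The limit is taken along the source maps. By induction on $S$ it is an
iterated fibre product along surjective submersions, and so is a manifold.
For $n=2$ this is the definition of \cite{M92}. Inversion shows that targets
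may replace sources in any of the directions.

We call $G_{\n}$ the \emph{total space} and $M=G_\emptyset$ the \emph{base}.
The unit maps embed every $G_S$ in the total space, and we write
$s_i,t_i,\circ_i$ for the source, target and product in direction $i$. Taking
nerves in all directions identifies $G$ with an $n$-simplicial sheaf on the
category of manifolds. The $G_R$ with $R\subseteq S$ form an $|S|$-fold Lie
groupoid, the \emph{lower face} $G^S$.

A morphism of Lie groupoids is a \emph{Morita map} if it is fully faithful
and essentially surjective in the smooth sense or, equivalently, if it
induces an equivalence of the quotient stacks.

\begin{df}
A morphism $G\to H$ of $n$-fold Lie groupoids is a \emph{Morita map in
direction $i$} if it is a Morita map from $G_{\n}\gpd G_{\n\setminus i}$ to
$H_{\n}\gpd H_{\n\setminus i}$.
\end{df}

Such a morphism is a Morita map on every $G_S\gpd G_{S\setminus i}$, since
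this groupoid is a natural retract of $G_{\n}\gpd G_{\n\setminus i}$.

\begin{ex}
A double vector bundle is a double Lie groupoid under its two additions. If
$G$ is an $n$-fold Lie groupoid then so is $TG$. For any manifold $M$, the
pair groupoid of the pair groupoid of $M$ is a double Lie groupoid with total
space $M^4$.
\end{ex}

\section{Covers and cubes}
\label{s:covers}

By a \emph{stack} we mean an object of the $\infty$-topos of hypercomplete
sheaves of spaces on manifolds. Limits and colimits are taken there.
An \emph{epimorphism} means an effective epimorphism, that is, a map
$\cY\to\cZ$ through which every map from a manifold to $\cZ$ lifts locally.
The colimit of a simplicial or multisimplicial stack $Y$ is denoted $|Y|$.
We use the following standard facts.

A simplicial stack $Y$ is a \emph{groupoid object} if
$Y([m])\simeq Y(P)\times_{Y(v)}Y(P')$ whenever $[m]=P\cup P'$ and
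$P\cap P'=\{v\}$. The functor $Y\mapsto(Y_0\to|Y|)$ is left adjoint to the
\v{C}ech nerve, and the two restrict to an equivalence between groupoid
objects and epimorphisms \cite[\S\S6.1.2, 6.2.3]{Lur}. The same holds
pointwise for diagrams of stacks. Further, $|\cdot|$ carries a pullback of
simplicial sheaves along a local Kan fibration to a pullback of stacks
\cite{Jar}.

The next definition is the smooth form of Simpson's \cite{Sim}.

\begin{df}
A map $\cY\to\cZ$ is a \emph{$0$-cover} if, for every manifold $V$ over
$\cZ$, the projection $V\times_\cZ\cY\to V$ is a surjective submersion of
manifolds. For $k\geq1$ it is a \emph{$k$-cover} if, for every such $V$,
there are a manifold $U$ and a $(k-1)$-cover $U\to V\times_\cZ\cY$ for which
$U\to V$ is a surjective submersion. A \emph{cover} is a $k$-cover for some
$k$. A stack $\cX$ is a \emph{(differentiable) $k$-stack} if $\cX\to\pt$ is a
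$k$-cover.
\end{df}

Evidently $k$-covers are stable under base change, so when $\cZ$ is a
manifold it suffices to take $V=\cZ$. Thus a $0$-stack is a manifold, and a
$(k+1)$-stack is a stack which has a $k$-cover by a manifold.

\begin{lem}\label{l:covers}
\begin{enumerate}
\item[\rm(i)] A $k$-cover is an epimorphism and a $(k+1)$-cover. Composites
of $k$-covers are $k$-covers.
\item[\rm(ii)] If the base change of $f$ along an epimorphism is a $k$-cover,
then so is $f$.
\item[\rm(iii)] If $f$ is a $k$-cover and $gf$ is a $(k+1)$-cover, then $g$
is a $(k+1)$-cover.
\item[\rm(iv)] A cover from a $k$-stack to a $(k+1)$-stack is a $k$-cover.
In particular a cover between manifolds is a surjective submersion.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows by induction on $k$; for a composite, apply the definition
to the second map and then to the base change of the first. For (iii), change
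base to a manifold and compose the $k$-cover provided for $gf$ with $f$.

In (ii), a map from a manifold $V$ lifts through the epimorphism on the
disjoint union $V'$ of a countable open cover. If $k=0$, the resulting
manifolds over these open sets glue. If $k>0$, compose the $(k-1)$-cover
obtained over $V'$ with the base change of the $0$-cover $V'\to V$.

In (iv), consider first a cover $U\to V$ of manifolds. By induction on its
order there is a surjective submersion $U'\to U$ such that $U'\to V$ is one
also. So $U\to V$ is a surjective submersion. Now let $\cY\to\cZ$ be as
stated, and take a $k$-cover $V\to\cZ$ by a manifold. Then
$P=V\times_\cZ\cY$ is a $k$-stack, by (i). Take a $(k-1)$-cover $U\to P$ by a
manifold, or $U=P$ if $k=0$. The composite $U\to V$ is a cover of manifolds,
so $P\to V$ is a $k$-cover, and (ii) applies.
\end{proof}

An \emph{$n$-cube} is a functor $F$ from the subsets of $\n$, ordered by
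inclusion, to stacks. Put
$$
\partial_SF=\lim_{T\supsetneq S}F(T),
$$
so that $\partial_{\n}F=\pt$. A map of cubes $f\colon A\to B$ is a
\emph{fibration} if every
\begin{equation}\label{e:match}
A(S)\longrightarrow B(S)\times_{\partial_SB}\partial_SA
\end{equation}
is a cover, and $A$ is \emph{fibrant} if $A\to\pt$ is a fibration. Fibrations
are stable under base change and composition, since covers are.

Call a family $U$ of subsets \emph{upper} if it is closed under enlargement.
For a fibration $f$, the map $\lim_UA\to\lim_UB$ is then a cover: adding the
members of $U$ in order of decreasing size writes it as a composite of base
changes of the maps (\ref{e:match}). In particular $A(S)\to B(S)$ and
$\partial_SA\to\partial_SB$ are covers.

We may regard $f$ as an $(n+1)$-cube, and this cube is fibrant precisely when
$B$ is fibrant and $f$ is a fibration. In that case $A$ is fibrant too. It
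follows that every face of a fibrant cube is fibrant.

\begin{lem}\label{l:cech}
Let $f\colon A\to B$ be a map of $n$-cubes which is an epimorphism at each
vertex, and let $s\colon A\times_BA\to A$ be a projection. Then $f$ is a
fibrant $(n+1)$-cube if and only if $s$ is.
\end{lem}

\begin{proof}
If $f$ is fibrant then so is $s$, by base change. Suppose that $s$ is
fibrant. The map (\ref{e:match}) for $s$ is
$$
A(S)\times_{B(S)}A(S)\longrightarrow A(S)\times_{\partial_SB}\partial_SA,
$$
and this is the base change of the map (\ref{e:match}) for $f$ along
$A(S)\to B(S)$. So $f$ is a fibration, by \ref{l:covers}(ii). Next, in
$$
A(S)\longrightarrow B(S)\times_{\partial_SB}\partial_SA\longrightarrow\partial_SA
$$
the first map and the composite are covers. By \ref{l:covers}(iii) so is the
second map. It is the base change of $B(S)\to\partial_SB$ along the
epimorphism $\partial_SA\to\partial_SB$, and hence $B$ is fibrant.
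\end{proof}

\section{The cube of a multiple groupoid}
\label{s:cube}

\begin{df}
A \emph{cubical atlas} is a fibrant $n$-cube $F$ such that each $F(S)$ is an
$|S|$-stack.
\end{df}

For $n=2$ this amounts to a $2$-stack $\cX$, two covers $\cA\to\cX$ and
$\cB\to\cX$ by $1$-stacks, and a cover of $\cA\times_\cX\cB$ by a manifold.
To an $n$-fold Lie groupoid $G$ we associate the cube $F_G(S)=|G^S|$ of the
quotients of its lower faces. Its first vertex is $M$ and its last is $|G|$.

\begin{thm}\label{t:cube}
The functor $G\mapsto F_G$ is an equivalence from the category of $n$-fold
Lie groupoids to the $\infty$-category of cubical atlases. Its inverse takes
\v{C}ech nerves in all $n$ directions.
\end{thm}

\begin{proof}
We change one direction at a time. For $I\subseteq\n$ consider diagrams of
stacks $Y$ indexed by $(\Delta^{\rm op})^I\times\{0\to1\}^{\n\setminus I}$.
Choosing a map $[0]\to[p_j]$ for each $j\in I$ restricts $Y$ to an $n$-cube,
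which we call a \emph{vertex cube}. When each chosen map is the source
$[0]\to[1]$ we call it the \emph{source cube}. Say that $Y$ is
\emph{admissible} if
\begin{enumerate}
\item[(a)] it is a groupoid object in each simplicial variable;
\item[(b)] its source cube is fibrant;
\item[(c)] each vertex of the source cube is a $k$-stack, where $k$ is the
number of variables in $\n\setminus I$ which equal $1$ at that vertex.
\end{enumerate}
For $I=\emptyset$ these are the cubical atlases. For $I=\n$ they are the
nerves of $n$-fold Lie groupoids, by \ref{l:covers}(iv).

Conditions (a) and (b) imply that every vertex cube is fibrant. Indeed, in a
groupoid object of cubes the target map is isomorphic to the source map, and
each vertex map $Y_p\to Y_0$ is a composite of base changes of these two. One
applies this to each simplicial variable in turn.

Now fix $i\in I$. Diagrams $Y$ which are groupoid objects in the variable $i$
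correspond to pointwise epimorphisms $f\colon A\to B$ of diagrams in the
other variables, with $A=Y_0$. We regard $f$ as a diagram of type
$I\setminus i$. By the previous paragraph every admissible diagram of that
type is a pointwise epimorphism. It therefore suffices to show that $Y$ is
admissible if and only if $f$ is.

Suppose that $f$ is admissible. Then $Y$ satisfies (a) because limits
commute, and (b) by Lemma~\ref{l:cech}. At a vertex of the source cube where
$A$ is required to be a $k$-stack, $B$ is a $(k+1)$-stack. So $f$ is there a
$k$-cover, by \ref{l:covers}(iv), and $Y_1=A\times_BA$ is a $k$-stack. This
gives (c).

Suppose that $Y$ is admissible. By Lemma~\ref{l:cech} all the vertex cubes of
$f$ are fibrant. Where $Y_1$ and $Y_0$ are $k$-stacks, the source map between
them is a $k$-cover, by \ref{l:covers}(iv). So $f$ is a $k$-cover, by (ii),
and $B$ is a $(k+1)$-stack, by (iii).

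It remains to show that $B$ is a groupoid object in each variable
$j\in I\setminus i$. Fix the other variables, let $[m]=P\cup P'$ with
$P\cap P'=\{v\}$, and put $B'=B(P)\times_{B(v)}B(P')$. The square formed by
$A(P)$, $A(v)$, $B(P)$, $B(v)$ is a face of a vertex cube, so
$A(P)\to A(v)\times_{B(v)}B(P)$ is an epimorphism, and likewise for $P'$.
Hence
$$
A([m])\simeq A(P)\times_{A(v)}A(P')\longrightarrow
A(v)\times_{B(v)}B'\longrightarrow B'
$$
is an epimorphism. Its \v{C}ech nerve is
$Y(P)\times_{Y(v)}Y(P')\simeq Y([m])$, whose colimit is $B([m])$. Thus
$B([m])\simeq B'$.
\end{proof}

\begin{prop}\label{p:morita}
A morphism $G\to H$ is a Morita map in direction $i$ if and only if
$F_G(S)\to F_H(S)$ is an equivalence for all $S$ containing $i$.
\end{prop}

\begin{proof}
In the preceding proof, treat the direction $i$ first. The resulting $B$ is a
groupoid object in each of its $n-1$ variables, and the vertices of its
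source cube are the quotient stacks of the groupoids
$G_S\gpd G_{S\setminus i}$. So a morphism is a Morita map in direction $i$
precisely when it induces an equivalence on $B$. The face $\{S\ni i\}$ of
$F_G$ is obtained from $B$ by colimits, and $B$ is recovered from that face
by \v{C}ech nerves.
\end{proof}

\section{Presentations of stacks}
\label{s:pres}

We now build cubical atlases one vertex at a time. For a nonempty upper
family $U$, let $\At_U$ be the $\infty$-category of diagrams $F$ on $U$ such
that, for each $S\in U$, $F(S)$ is an $|S|$-stack and $F(S)\to\partial_SF$ is
a cover. The smallest $U$ gives the $n$-stacks and the largest gives the
cubical atlases.

\begin{lem}\label{l:match}
Let $F\in\At_U$ and let $S$ be maximal among the subsets not in $U$. Then
$\partial_SF$ is an $(|S|+1)$-stack.
\end{lem}

\begin{proof}
For $S\subseteq R\subsetneq T$ put
$P(R,T)=\lim_{R\subsetneq R'\subseteq T}F(R')$. We show by induction on
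$|T\setminus R|$ that this is an $(|R|+1)$-stack. If $|T\setminus R|=1$ it is
$F(T)$. Otherwise, for $i\in T\setminus R$,
$$
P(R,T)\simeq P(R,T\setminus i)\times_{P(R\cup i,\,T)}F(R\cup i).
$$
The map $F(R\cup i)\to P(R\cup i,T)$ is a cover, since faces of fibrant cubes
are fibrant. It goes from an $(|R|+1)$-stack to an $(|R|+2)$-stack, and so is
an $(|R|+1)$-cover. Hence $P(R,T)$ is an $(|R|+1)$-cover of the
$(|R|+1)$-stack $P(R,T\setminus i)$.
\end{proof}

To extend $F$ to $U\cup\{S\}$ is to give an $|S|$-stack together with a cover
from it to $\partial_SF$. The lemma shows that an extension always exists,
even by a manifold, and that any such cover is an $|S|$-cover.

\begin{thm}\label{t:main}
Every differentiable $n$-stack is equivalent to $|G|$ for an $n$-fold Lie
groupoid $G$. Two $n$-fold Lie groupoids $G$ and $H$ have equivalent stacks
if and only if there is a chain of $n$-fold Lie groupoids
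$$
G=K^0\longleftarrow L^1\longrightarrow K^1\longleftarrow\cdots
\longleftarrow L^n\longrightarrow K^n=H
$$
in which the two arrows from $L^i$ are Morita maps in direction $i$.
\end{thm}

\begin{proof}
Place the given stack at the vertex $\n$, extend to a cubical atlas, and
apply Theorem~\ref{t:cube}. This proves the first statement. A chain as
displayed gives $|G|\simeq|H|$, by Proposition~\ref{p:morita}.

Conversely, identify $|G|$ with $|H|$, and work with atlases in place of
groupoids. Let $V_i$ be the family of subsets which contain
$\{i+1,\dots,n\}$. Then $K^0=F_G$ agrees with $F_H$ on $V_0$. Suppose that
$K^{i-1}$ agrees with $F_H$ on $V_{i-1}$. The upper families $\{S\ni i\}$ and
$V_i$ meet in $V_{i-1}$, so we can glue $K^{i-1}$ on the first to $F_H$ on
the second. Extend the result to a cubical atlas $K^i$. At the last step
$K^n=F_H$.

The atlases $F=K^{i-1}$ and $F'=K^i$ agree on $\{S\ni i\}$. Let $L=L^i$ be
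their common value there. At each further vertex $T$, in order of decreasing
size, let $L(T)$ be a manifold covering
\begin{equation}\label{e:refine}
F(T)\times_{\partial_TF}\partial_TL\times_{\partial_TF'}F'(T).
\end{equation}
This is possible because (\ref{e:refine}) covers $\partial_TL$. Then $L$ is a
cubical atlas, and its maps to $F$ and $F'$ are Morita maps in direction $i$
by Proposition~\ref{p:morita}.
\end{proof}

The same construction accounts for the maps between stacks and for all their
homotopies.

\begin{thm}\label{t:loc}
The functor $G\mapsto|G|$ exhibits the $\infty$-category of differentiable
$n$-stacks as the localization of the category of $n$-fold Lie groupoids at
the Morita maps in the $n$ directions.
\end{thm}

\begin{proof}
We use the following criterion. Let $\pi\colon\mathsf C\to\mathsf D$ be a
functor of $\infty$-categories such that, for each $m$, the fibres of
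$\Fun([m],\mathsf C)\to\Fun([m],\mathsf D)$ are weakly contractible. Then
$\pi$ is the localization at the maps which it inverts. Indeed the hypothesis
implies that the Rezk nerve of $\mathsf C$, relative to those maps, is the
complete Segal space of $\mathsf D$, and the complete Segal space generated
by a Rezk nerve is that of the localization \cite[Theorem 3.8]{MG}.

Let $S$ be maximal outside $U$, put $U^+=U\cup\{S\}$, and consider the
restriction $\At_{U^+}\to\At_U$. Given a chain $F_0\to\dots\to F_m$ in
$\At_U$, write $P_a=\partial_SF_a$. The fibre over this chain is the full
subcategory of chains $Z_\bullet$ over $P_\bullet$ for which each $Z_a$ is an
$|S|$-stack covering $P_a$. It is nonempty: take a manifold $Z_m$ covering
$P_m$ and then, successively, a manifold $Z_a$ covering
$P_a\times_{P_{a+1}}Z_{a+1}$. It has binary products, because the covers
concerned are $|S|$-covers and so $Z_a\times_{P_a}Z'_a$ is again an
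$|S|$-stack. A nonempty $\infty$-category with binary products is weakly
contractible. So the restriction is the localization at the maps which are
equivalences on $U$.

Let $\phi\colon F\to F'$ be such a map in $\At_{U^+}$, and choose
$i\notin S$. Then $\phi$ is an equivalence at every vertex containing $i$. We
extend it to a map of cubical atlases with the same property. At a new vertex
$T$ not containing $i$, choose $F(T)\to F'(T)$ as in the preceding paragraph.
If $i\in T$ then $\partial_TF\simeq\partial_TF'$, and we use the same cover
for both. Thus $\phi$ is the restriction of a Morita map in direction $i$.

Now remove the vertices of the cube one at a time, until only $\n$ remains.
By what has been shown, a functor on cubical atlases which inverts the Morita
maps descends through each of the successive localizations. Conversely
$|\cdot|$ inverts the Morita maps. Since precomposition with a localization
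is fully faithful, this is the required universal property.
\end{proof}

\begin{ex}
Let $\cK$ be a group object in $1$-stacks, and $M\to\cK$ a cover by a
manifold. The square with vertices $M,\pt,\pt,B\cK$ is a cubical atlas. Both
side groupoids of the corresponding double Lie groupoid are the pair groupoid
of $M$. An element of its total space is a quadruple $(a,b,c,d)\in M^4$
together with an isomorphism $ab^{-1}\cong cd^{-1}$ in $\cK$.

Take for $\cK$ the string $2$-group of a compact, simple, simply connected
group $K$ \cite{SP}. It is a nontrivial circle gerbe over $K$, and $M$ may be
the disjoint union of a finite open cover of $K$. We obtain a strict model
whose total space is a circle bundle, of dimension $3\dim K+1$. No strict Lie
$2$-group of finite dimension can serve: its group of objects would surject
onto $K$, the surjection would split by Levi's theorem, and the splitting
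would trivialize the gerbe.
\end{ex}

\section{The codiagonal}
\label{s:codiag}

A \emph{Lie $n$-groupoid} is a simplicial manifold $X$ for which the horn
maps $X_m\to\Hom(\Lambda^m_k,X)$ are surjective submersions for $m\geq1$ and
diffeomorphisms for $m>n$ \cite{Hen,Zhu}. Two of them are \emph{Morita
equivalent} if they present equivalent stacks. The following is known (see
\cite{Pri}); we include a proof for the present conventions.

\begin{prop}\label{p:liegpd}
If $X$ is a Lie $n$-groupoid, $n\geq1$, then $X_0\to|X|$ is an
$(n-1)$-cover. In particular $|X|$ is an $n$-stack.
\end{prop}

\begin{proof}
The d\'ecalage $PX$, with $(PX)_m=X_{m+1}$, contracts onto $X_0$. The
relative $(m,k)$-horn map of the last face map $PX\to X$ is the
$(m+1,k)$-horn map of $X$. So $PX\to X$ is a local Kan fibration, and
$Y=X_0\times_XPX$ is a Lie $(n-1)$-groupoid with $Y_0=X_1$ and
$|Y|\simeq X_0\times_{|X|}X_0$. The map $X_1\to|Y|$ is an equivalence if
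$n=1$, and otherwise is an $(n-2)$-cover by induction. Hence $|Y|\to X_0$ is
an $(n-1)$-cover, and \ref{l:covers}(ii) applies.
\end{proof}

Let $D^m$ be the $n$-simplicial subset of the external product
$\Delta^m\boxtimes\dots\boxtimes\Delta^m$ whose nondegenerate cells are the
sequences $(I_1,\dots,I_n)$ of nonempty subsets of $[m]$ with
$\max I_j\leq\min I_{j+1}$. The Artin--Mazur \emph{codiagonal} of $G$ is the
simplicial sheaf $(\Wb G)_m=\Hom(D^m,G)$. Restriction to $D^m$ gives a map
$\diag G\to\Wb G$. This is a weak equivalence for every bisimplicial set
\cite{CR} and so, by iteration, for every $n$-simplicial set. Thus
$|\Wb G|\simeq|G|$. The case $n=2$ of the next result is in \cite{MT}.

\begin{prop}\label{p:codiag}
The codiagonal of an $n$-fold Lie groupoid is a Lie $n$-groupoid.
\end{prop}

\begin{proof}
Fix $m\geq1$ and $k\in[m]$. Then $\Hom(\Lambda^m_k,\Wb G)=\Hom(D^m_k,G)$,
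where $D^m_k$ consists of the cells for which $\bigcup I_j$ does not contain
$[m]\setminus k$. The maximal cells of $D^m$ are the sequences of intervals
$J_j=[a_{j-1},a_j]$, where $0=a_0\leq\dots\leq a_n=m$. Attach them to $D^m_k$
in order of increasing $\sum_j|a_j-k|$.

A cell $I$ lies in the maximal cell $a$ when
$\max I_j\leq a_j\leq\min I_{j+1}$ for $0<j<n$. The first such $a$ is the one
in which each $a_j$ is as near as possible to $k$. So a face $I$ of $a$ is
new when $a$ is attached if and only if $\bigcup I_j\supseteq[m]\setminus k$
and, for $0<j<n$,
$$
a_j>k\ \Rightarrow\ a_j\in I_j,\qquad a_j<k\ \Rightarrow\ a_j\in I_{j+1}.
$$
Let $k_j$ be the point of $J_j$ nearest to $k$. Together these conditions say
exactly that $I_j\supseteq J_j\setminus k_j$ for every $j$. Hence $a$ is
attached along the pushout product of the horn inclusions
$\Lambda^{J_j}_{k_j}\subset\Delta^{J_j}$, the horn of a point being empty.

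If some $J_j$ has more than two points, the corresponding restriction map for
$G$ is an isomorphism, because $G$ is a groupoid in direction $j$. This is
always the case when $m>n$. Otherwise the restriction map is, up to
inversions, the map (\ref{e:source}) for $S=\{j:a_{j-1}<a_j\}$. So each horn
map of $\Wb G$ is a $0$-cover, and is an isomorphism for $m>n$. Since
$(\Wb G)_0=M$, and a horn is built from a vertex by filling smaller horns, it
follows by induction that all these sheaves are manifolds.
\end{proof}

Combining the two propositions with Theorem~\ref{t:main}, we have:

\begin{thm}
Every Lie $n$-groupoid is Morita equivalent to the codiagonal of an $n$-fold
Lie groupoid.
\end{thm}

\section{Multiple Lie algebroids}
\label{s:algd}

By a \emph{$Q$-manifold} we mean a finite-dimensional, nonnegatively graded
manifold with a homological vector field $Q$ of degree $1$. It is a \emph{Lie
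$n$-algebroid} if its coordinates have degree at most $n$. The base manifold
is a $Q$-submanifold, with $Q=0$. At a point $x$ of the base, $Q$ makes
$\mathfrak m_x/\mathfrak m_x^2$ into the \emph{cotangent complex}. A morphism
is a \emph{submersion} if it is injective on all cotangent complexes, and a
\emph{quasi-isomorphism} if it induces isomorphisms on their cohomology.

We take multiple Lie algebroids in the form given by Voronov \cite{Vor}, who
proved that for $n=2$ it is equivalent to Mackenzie's.

\begin{df}
An \emph{$n$-fold Lie algebroid} $\cD$ is an $\mathbb N^n$-graded manifold
whose coordinates have weights in $\{0,1\}^n$, and parity given by total
weight, together with anticommuting homological vector fields
$\delta_1,\dots,\delta_n$, the weight of $\delta_i$ being the $i$th basis
vector.
\end{df}

The underlying graded manifold is an $n$-fold vector bundle with its parities
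reversed. The total weight and $\sum\delta_i$ define a Lie $n$-algebroid
$\Tot\cD$.

\begin{thm}\label{t:algd}
For every Lie $n$-algebroid $\cN$ on base $M$ there are an $n$-fold Lie
algebroid $\cD$ and a quasi-isomorphism $\Tot\cD\to\cN$ whose base map is the
projection of a vector bundle over $M$.
\end{thm}

For $n=1$, morphisms of this kind are the projections from pullback Lie
algebroids over vector bundles, which are the basic Morita equivalences of
Lie algebroids.

The proof uses a substitute for the choice of a cover by a manifold. It is a
finite-dimensional form of the gauge flows familiar from the integration of
$Q$-manifolds; compare \cite{SS}. Let $\iota_1,\dots,\iota_r$ be homogeneous
vector fields of negative degree on a $Q$-manifold $\cM$. Let $W$ be the
graded vector space with coordinates $w^a$ of degree $-1-|\iota_a|$, and give
$T[1]W$ the differential $Qw^a=\dot w^a$. On $T[1]W\times\cM$ the vector
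field
$$
\Big[Q,\sum w^a\iota_a\Big]=\sum\big(\dot w^a\iota_a\pm w^a[Q,\iota_a]\big)
$$
has degree $0$, commutes with $Q$ and annihilates $w$ and $\dot w$. Its flow
exists as long as the flow on the base does, since it acts linearly on the
functions of each degree. On the base it vanishes where $w=0$. So, near
$w=0$, the time-one flow followed by projection is a morphism of
$Q$-manifolds
$$
\exp\colon T[1]W\times\cM\longrightarrow\cM.
$$
It is the identity on $0\times\cM$, and its derivative at $(0,x)$ sends
$\partial/\partial\dot w^a$ to $\iota_a(x)$.

Let $B$ be the base of $\cM$. Vector bundles on $B$ are generated by finitely
many sections, so we may choose the $\iota_a$ to span the negative-degree
part of every tangent space. Then
\begin{equation}\label{e:exp}
\exp\colon T[1]W\times B\longrightarrow\cM
\end{equation}
is a submersion near $0\times B$. The cotangent complexes of its domain have
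cohomology only in degree $0$.

\begin{proof}[Proof of Theorem~\ref{t:algd}]
First we construct a strictly commutative cube $F$ of $Q$-manifolds. Put
$F(\n)=\cN$. For $S\neq\n$, in order of decreasing size, $\partial_SF$ exists
as an iterated fibre product along submersions. Let $B_S$ be its base, and
let $F(S)\to\partial_SF$ be a submersion (\ref{e:exp}), with $F(S)$ a
neighbourhood of $0\times B_S$ in $T[1]W_S\times B_S$. The inclusion
$M\to\cN$ lifts at each stage, through $0\times B_S$. So the submersion from
$B=B_\emptyset$ to $M$ has a section. Shrinking $B$ about this section, we
may suppose that $B\to M$ is a vector bundle. Write $W=W_\emptyset$, and
shrink $F(\emptyset)$ so that its base is a bundle of open balls about
$0\times B$.

Locally we can choose sets of functions $y_R$, for $R\subseteq\n$, such that
the $y_R$ with $R\supseteq S$ are coordinates on $F(S)$.

Next we form the infinitesimal version of the iterated \v{C}ech nerve. The
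$n$-fold odd tangent bundle $T[1]\cdots T[1]F(\emptyset)$ carries de Rham
differentials $\delta_1,\dots,\delta_n$ and the lift $d$ of $Q$, and these
anticommute. We reserve the word \emph{degree} for the grading which comes
from $F(\emptyset)$, and use \emph{weight} for the $n$ new gradings. Write
$\delta_I=\prod_{i\in I}\delta_i$ and $\delta=\sum\delta_i$. Let $\cT$ be
defined by the equations $\delta_If=0$, where $i\in I$ and $f$ is a function
pulled back from $F(\{i\})$. Locally these equations reduce to
$\delta_Iy_R=0$ for $I\cap R\neq\emptyset$. So $\cT$ is a submanifold,
invariant under $d$ and the $\delta_i$, with coordinates
$$
\delta_Iy_R,\qquad I\cap R=\emptyset.
$$
Let $\Tot\cT$ denote $\cT$ with the total grading and the differential
$d+\delta$. The projection $\Tot\cT\to\cN$ is a morphism. On cotangent
complexes it is injective, and its cokernel has basis the $\delta_Iy_R$ with
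$R\neq\n$. This cokernel is acyclic for $\delta$, and hence for $d+\delta$.
So $\Tot\cT\to\cN$ is a quasi-isomorphism.

We claim that the cotangent complexes of $(\cT,d)$ have no cohomology in
positive degree. Fix a point, and let $C(S)$ be the cotangent complex of
$F(S)$ at its image. The part $L_I$ of the cotangent complex of $\cT$ spanned
by the $\delta_Iy_R$, for a given $I$, has a resolution
$$
0\to C(I)\to\dots\to\bigoplus_{J\subseteq I,\ |J|=j}C(J)\to\dots\to
C(\emptyset)\to L_I\to0,
$$
as one checks on each $y_R$ separately. It is therefore enough that
$H^{q+|J|}(C(J))=0$ for $q>0$. For $J\neq\n$ this holds by construction. For
$J=\n$ it holds because $\cN$ has no coordinates of degree greater than $n$.
This proves the claim.

Now we put $d$ into normal form. Let $\cT_0\subset\cT$ be given by
$w=\dot w=0$. Lift the vector fields $\partial/\partial\dot w^a$ on
$F(\emptyset)$ to vector fields of weight zero on $\cT$, by a partition of
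unity, and use them to form $\exp$ for $(\cT,d)$. On $F(\emptyset)$ the flow
is translation by $t(w,\dot w)$. It follows that $\exp$ identifies the part
of $T[1]W\times\cT_0$ over our bundle of balls with $\cT$, the inverse being
given by the reverse flow. This identification preserves $d$ and all the
gradings.

On $\cT_0$ the differential $d$ is linear over $C^\infty(B)$, and the
functions are freely generated over $C^\infty(B)$ by elements of positive
weight. The indecomposables form a bounded complex $L$ of vector bundles on
$B$, which by the claim is exact in positive degrees. So
$L=H\oplus E\oplus dE$, where $H$ is closed and of degree $0$, and $d$ is
injective on $E$. Lift the sections of $E$ linearly to functions $c$, and use
the $dc$ as lifts of $dE$.

We lift $H$ to $d$-closed functions by induction on total weight. If $u$ is
any lift, then $du$ is decomposable, and so lies in the subalgebra generated
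in lower total weight. By induction, that subalgebra contracts
$C^\infty(B)$-linearly onto the algebra generated by its part of $H$, which
lies in degree $0$. As $du$ is closed and of degree $1$, we have $du=dv$ for
some $v$ in the subalgebra, depending linearly on $u$. Replace $u$ by $u-v$.

Include the $w^a$ among the $c$. Then $\cT$ has coordinates $(b,u,c,dc)$,
where the $b$ are coordinates on $B$, and $db=du=0$. The $d$-closed functions
of degree $0$ are therefore exactly the functions of $b$ and $u$. They are
the functions on an $\mathbb N^n$-graded manifold $\cD$, with base $B$ and
coordinates of weights in $\{0,1\}^n$. Each $\delta_i$ has degree $0$ and
anticommutes with $d$, so it preserves these functions. Thus $\cD$ is an
$n$-fold Lie algebroid, and $\Tot\cT\to\Tot\cD$ is a morphism.

Lastly, $\delta c$ has greater total weight than $dc$, so
$(b,u,c,(d+\delta)c)$ are also coordinates on $\Tot\cT$. The equations $c=0$,
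$(d+\delta)c=0$, imposed for all $c$, define a $Q$-submanifold which projects
isomorphically onto $\Tot\cD$. Its conormal complex is acyclic, so its
inclusion is a quasi-isomorphism. The composite $\Tot\cD\to\Tot\cT\to\cN$ has
base map $B\to M$, and is the morphism required.
\end{proof}

\section{Duals over multiple groupoids}
\label{s:duals}

A \emph{vector bundle over} an $n$-fold Lie groupoid $G$ is an $n$-fold Lie
groupoid $V$ with vector bundle structures $V_S\to G_S$, such that the
structure maps of $V$ are vector bundle morphisms over those of $G$. The
multiple source maps of $V$ and of its faces are submersions, and so are
surjective on fibres. For $g\in G_{\n}$ we write $V_g$ for the fibre of
$V_{\n}$.

For each $i$, Pradines' construction (\cite{Pra}, \cite[\S11.2]{MGT}) makes
the dual of $V_{\n}\to G_{\n}$ a Lie groupoid. In it,
$\zeta\in V^*_{g\circ_ih}$ is the product of $\xi\in V_g^*$ and
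$\eta\in V_h^*$ if and only if
\begin{equation}\label{e:dual}
\langle\zeta,v\circ_iw\rangle=\langle\xi,v\rangle+\langle\eta,w\rangle
\end{equation}
for all composable $v\in V_g$, $w\in V_h$. The units form the annihilator of
the units of $V$. The source and target are the transposes of
$$
\lambda^i_g\colon V_{s_ig}\to V_g,\quad v\mapsto0_g\circ_i(v-t_iv),
\qquad\text{and}\qquad
V_{t_ig}\to V_g,\quad v\mapsto(v-s_iv)\circ_i0_g.
$$

\begin{prop}\label{p:dual}
These $n$ structures define a vector bundle $V^*$ over $G$.
\end{prop}

\begin{proof}
For $j\neq i$, linearity and the interchange law in $V$ give
$\lambda^i_{g\circ_jh}(v\circ_jw)=\lambda^i_gv\circ_j\lambda^i_hw$. By
(\ref{e:dual}), the $i$th source map of $V^*$ preserves $\circ_j$. The same
holds for the target.

Take a $2\times2$ array $(\xi_{ab})$ over $(g_{ab})$, composable in the
directions $i$ and $j$, and let $g$ be the composite of $(g_{ab})$. If $v$ is
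the composite of an array $(v_{ab})$ over $(g_{ab})$, then both composites of
$(\xi_{ab})$ take the value $\sum\langle\xi_{ab},v_{ab}\rangle$ on $v$. Every
$v\in V_g$ is of this form. Indeed an array is equivalent to the four
rectangles in it which contain the source corner, subject only to agreement
of their source edges. Given the largest rectangle $v$, lift the two short
source edges, and then lift the other three rectangles through the double
source map. This proves the interchange law in $V^*$.

The lower face $V^*_S$ is the image of the idempotent
$\prod_{i\notin S}(1-t_i)^*$ over $G_S$, and so is a vector bundle. It
remains to see that the multiple source maps are surjective on fibres. Put
$K_R=\bigcap_{i\in R}\ker t_i\subseteq V_g$. The composite of the $\lambda^i$
for $i\in R$ projects $V_{s_Rg}$ onto $\bigcap_{i\in R}\ker t_i$, and then
maps this isomorphically onto $K_R$ by translation with zeros; here
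$s_R=\prod_{i\in R}s_i$. So the source cube of $V^*$ over $g$ is
$R\mapsto K_R^*$, with the restriction maps. Splitting the multiple target
maps of $V$ gives $V_g=\bigoplus_{T\subseteq\n}E_T$ with
$\ker t_i=\bigoplus_{T\ni i}E_T$. Hence $K_R^*=\bigoplus_{T\supseteq R}E_T^*$,
and the multiple source map is the projection onto
$\bigoplus_{T\supsetneq R}E_T^*$.
\end{proof}

To compare this with duality in the higher sense, let
$q\colon(\Wb G)_n\to G_{\n}$ be evaluation on the cell
$(\{0,1\},\{1,2\},\dots,\{n-1,n\})$. Call a function $\beta$ on $G_{\n}$
\emph{multiplicative} if it sends each $\circ_i$ to addition. Then $q^*\beta$
is a normalized simplicial $n$-cocycle. It is normalized because $\beta$
vanishes on units. For an $(n+1)$-simplex $x$, let $x_j$ be its value on the
cell obtained by omitting $\{j-1,j\}$ from $(\{0,1\},\dots,\{n,n+1\})$. Then
$qd_0x=x_1$ and $qd_{n+1}x=x_{n+1}$, while for $1\leq j\leq n$ the element
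$qd_jx$ is the product of $x_j$ and $x_{j+1}$ in direction $j$. So the
alternating sum vanishes. This applies in particular to multiplicative
pairings of vector bundles and to multiplicative $2$-forms.

A normalized bilinear $n$-cocycle on two simplicial vector spaces induces, by
the shuffle map, pairings $H_k\times H_{n-k}\to\R$. It is \emph{homologically
nondegenerate} if these are perfect. For simplicial vector bundles one asks
this over each vertex \cite{CZ,Ron}.

Over a point of $M$, a vector bundle $V$ restricts to an $n$-fold groupoid in
vector spaces. Its normalized $n$-fold complex has the terms
$$
N_SV=V_S\Big/\sum_{i\in S}V_{S\setminus i},\qquad S\subseteq\n.
$$

\begin{lem}\label{l:pair}
Let $\beta$ be a multiplicative pairing of vector bundles $V$ and $V'$ over
$G$. The pairing which $q^*\beta$ induces on homology comes from a pairing of
the complexes $\Tot NV$ and $\Tot NV'$, with components
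\begin{equation}\label{e:blocks}
\pm\beta\colon N_SV\times N_{\n\setminus S}V'\longrightarrow\R.
\end{equation}
If $\beta$ is nondegenerate and, in each direction, the units of $V'$ form
the annihilator of the units of $V$, then these components are perfect and
$q^*\beta$ is homologically nondegenerate.
\end{lem}

\begin{proof}
Pull back along $\diag\to\Wb$. Then $q$ becomes the component of the
Alexander--Whitney map in multidegree $(1,\dots,1)$. The shuffle map
$\Tot NV\to N\diag V$ is a quasi-isomorphism. Shuffle maps are associative
and graded commutative, and Alexander--Whitney is left inverse to them. So
the pairing is obtained by shuffling in each direction separately, taking the
component of multidegree $(1,\dots,1)$, and applying $\beta$. This is
(\ref{e:blocks}).

Over a point of $M$, the commuting idempotents $s_i$ decompose the fibre of
$V_{\n}$ as $\bigoplus E_T$. The units in direction $i$ are
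$\bigoplus_{T\not\ni i}E_T$, and $N_SV\cong E_S$. Under the further
hypotheses, the fibre of $V'_{\n}$ is $\bigoplus E_T^*$, with units
$\bigoplus_{T\ni i}E_T^*$. Hence $N_{\n\setminus S}V'\cong E_S^*$.
\end{proof}

A \emph{symplectic $n$-fold groupoid} is an $n$-fold Lie groupoid with a
multiplicative symplectic form $\sigma$ on its total space. The units in each
direction are Lagrangian \cite{CDW}, so the lemma applies with $V=V'=TG$.
Thus $q^*\sigma$ is closed, normalized, a cocycle and homologically
nondegenerate; that is, it is an $n$-shifted symplectic form on $\Wb G$ in
the sense of \cite{CZ}.

\begin{thm}
Let $\cX$ be a differentiable $n$-stack, and let $G$ be any $n$-fold Lie
groupoid presenting it. Then $T^*G$ is a symplectic $n$-fold groupoid. Its
codiagonal is an $n$-shifted symplectic Lie $n$-groupoid, and is a simplicial
vector bundle over $\Wb G$ with a homologically nondegenerate pairing with
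$T\Wb G$. Up to equivalence, the stack $|T^*G|$ depends only on $\cX$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{p:dual} to $TG$. The canonical symplectic form is
multiplicative for each cotangent groupoid structure \cite{CDW}. The proof of
Proposition~\ref{p:codiag} builds $\Wb V$ by fibre products along bundle maps
which are surjective submersions. So $\Wb V$ is a simplicial vector bundle,
and $\Wb TG=T\Wb G$. The statements about the codiagonal now follow from
Lemma~\ref{l:pair}.

For the last statement it suffices, by Theorem~\ref{t:main}, to consider a
Morita map $\phi\colon G\to H$ in direction $i$. The arrows
$T^*G\leftarrow\phi^*T^*H\to T^*H$ are morphisms of $n$-fold Lie groupoids.
For a Morita map of ordinary Lie groupoids, these two arrows are Morita maps
\cite[\S3]{dHO}. So here they are Morita maps in direction $i$.
\end{proof}

When $G$ is a double vector bundle, $T^*G\to G$ is the cotangent triple
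vector bundle of \cite{M05}.

\section{Symplectic double groupoids}
\label{s:symp}

We now take $n=2$ and ask which shifted symplectic structures arise as in
\S\ref{s:duals}. Let $\Omega$ be the sheaf of closed $2$-forms. A closed
$2$-form of degree $2$ on a $2$-stack $\cX$ is a map
$\omega\colon\cX\to K(\Omega,2)$. An \emph{isotropic cover} is a cover
$\cA\to\cX$ by a $1$-stack, together with a null-homotopy of $\omega$ on
$\cA$.

Let $G$ be a double Lie groupoid, with cubical atlas $(M;\cA,\cB;\cX)$ where
$\cA=F_G(\{1\})$. The iterated \v{C}ech nerve of the square
$(\pt;\pt,\pt;K(\Omega,2))$ is the double groupoid with total space $\Omega$
and trivial sides. By adjunction, a closed multiplicative $2$-form $\sigma$
on $G$ is therefore the same as a map from $F_G$ to this square. Such a map
consists of a form $\omega$ on $\cX$, null-homotopies of $\omega$ on $\cA$
and $\cB$, and a homotopy between these over $M$. On $\Wb G$ the form
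$\omega$ is represented by $q^*\sigma$. We say that $(G,\sigma)$
\emph{presents} $(\cX,\omega)$ and \emph{completes} the isotropic cover
$\cA$. Every isotropic cover has a completion, because maps from a manifold
to $K(\Omega,2)$ or $K(\Omega,1)$ are locally null-homotopic.

At a point of $M$ write $T,A,B,C$ for $N_S(TG)$ with
$S=\emptyset,\{1\},\{2\},\{1,2\}$. By Lemma~\ref{l:pair}, $\sigma$ gives a
map, up to signs, of commutative squares
\begin{equation}\label{e:squares}
\begin{matrix}
C&\longrightarrow&B\\ \big\downarrow&&\big\downarrow\\ A&\longrightarrow&T
\end{matrix}
\qquad\longrightarrow\qquad
\begin{matrix}
T^*&\longrightarrow&A^*\\ \big\downarrow&&\big\downarrow\\ B^*&\longrightarrow&C^*
\end{matrix}
\end{equation}

\begin{df}
The isotropic cover $\cA$ is \emph{Lagrangian} if {\rm(\ref{e:squares})} is a
quasi-isomorphism on the bottom rows at every point of $M$.
\end{df}

This is the usual condition \cite{PTVV}, written in the presentation $\Wb G$.
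Indeed $A\to T$ is the tangent complex of $\cA$, and $C\to B$ is the quotient
by it of the tangent complex of $\cX$.

The condition is independent of the completion. By (\ref{e:refine}), two
completions have a common refinement by Morita maps in direction $1$ which
are surjective on bases. Such maps induce quasi-isomorphisms on both rows. We
may choose the refinement so that the two null-homotopies at the vertex
$\{2\}$ are homotopic. The difference of the two forms then corresponds to a
map of squares which is trivial away from the first vertex. It is therefore
pulled back from the double groupoid $M^4$ of the square $(M;\pt,\pt;\pt)$.
The rows of $M^4$ are acyclic, so the difference induces zero on the homology
of the rows.

\begin{thm}\label{t:symp}
A pair $(\cX,\omega)$ is presented by a symplectic double groupoid if and
only if it has a Lagrangian cover. Further, any two Lagrangian covers are the
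quotient stacks of the side groupoids of a single symplectic double groupoid
presenting $(\cX,\omega)$.
\end{thm}

\begin{proof}
If $\sigma$ is symplectic then (\ref{e:squares}) is an isomorphism, by
Lemma~\ref{l:pair}, and so $\cA$ is Lagrangian.

Conversely let $\cA$ and $\cB$ be Lagrangian covers, possibly the same. By
Lemma~\ref{l:match}, $\cP=\cA\times_\cX\cB$ is a $1$-stack. The two
null-homotopies differ by a map $\theta\colon\cP\to K(\Omega,1)$. Any cover
$M\to\cP$ by a manifold, with a null-homotopy of $\theta$ on $M$, gives a
presentation $(G,\sigma)$. We must choose $M$ so that $\sigma$ is
nondegenerate.

By the proof of Lemma~\ref{l:cech}, applied twice, the double source map of
$G$ is a base change of $M\to\cP$, the projection to $M$ being the opposite
corner $t_1t_2$. Hence the image of $C\to T$ is the tangent space to the
orbit of the Lie groupoid $M\times_\cP M\gpd M$.

Present $\cP$ by any Lie groupoid. Through each point $z$ of its base take a
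small transversal $U_z$ to the orbit, of complementary dimension, with a
null-homotopy of $\theta$ on $U_z$. Each $U_z\to\cP$ is a representable
submersion, and countably many of them cover $\cP$. Take for $M$ the disjoint
union of such a family, including a given $U_z$. The part of $(G,\sigma)$
with all four corners in $U_z$ does not depend on the rest of the family. At
the point $z$ the map $C\to T$ is zero.

Regard the four components of (\ref{e:squares}) at $z$ as two-term complexes
$Z_C,Z_A,Z_B,Z_T$. Since $\cA$ is Lagrangian, $Z_A\to Z_T$ is a
quasi-isomorphism and, by transposition, so is $Z_C\to Z_B$. Since $\cB$ is
Lagrangian, so is $Z_B\to Z_T$. But the composite $Z_C\to Z_T$ consists of
$C\to T$ and its transpose, and so is zero. All four complexes are therefore
acyclic, and the pairings (\ref{e:blocks}) are perfect. In the decomposition
of the tangent space used in Lemma~\ref{l:pair}, $\sigma(E_R,E_S)=0$ unless
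$R\cup S=\{1,2\}$, because the units are isotropic. So $\sigma$ is block
triangular with perfect diagonal blocks, and is nondegenerate at $z$.

Now shrink each $U_z$ so that $\sigma$ is nondegenerate at all its points,
and form $M$ from a countable covering family of the smaller transversals.
Then $\sigma$ is nondegenerate along $M$. A multiplicative $2$-form on a Lie
groupoid which is nondegenerate at the units $sg$ and $tg$ is nondegenerate
at $g$. Indeed it defines a morphism from the tangent to the cotangent
groupoid, and at $g$ this is an extension of the map of side bundles at $sg$
by the map of cores at $tg$. Applying this in direction $1$ and then in
direction $2$, we find that $\sigma$ is nondegenerate everywhere.
\end{proof}

\begin{ex}
The hypothesis is a real restriction. For a Lagrangian cover, the first
homology of the tangent complex of $\cA$ has Lagrangian image in that of
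$\cX$. If $K$ is a compact group of positive dimension, and $BK$ has the
$2$-shifted symplectic form of an invariant inner product, then
$\mathfrak k$ has no Lagrangian subspace. So this form is not presented by
any symplectic double groupoid.
\end{ex}

\section{General remarks}

The arguments of \S\S\ref{s:covers}--\ref{s:codiag} use little about
manifolds beyond the formal properties of surjective submersions and gluing
over open covers. They apply unchanged to complex manifolds, to manifolds of
pure dimension, and to manifolds which need not be Hausdorff. They do use the
surjectivity of (\ref{e:source}). The double groupoids of \cite{LW} can fail
this condition, and we make no claim about their quotients.

Two extensions seem likely, and we have not proved either. The first is an
analogue of Theorem~\ref{t:loc} for algebroids, which would make the $\cD$ of
Theorem~\ref{t:algd} unique up to equivalences in the separate directions.
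The second concerns symplectic $n$-fold groupoids for $n\geq3$. We expect
these to correspond to the cubical atlases of $n$-shifted symplectic stacks
in which, for every $S\neq\n$, the map $F(S)\to\partial_SF$ is Lagrangian for
an induced $(|S|+1)$-shifted symplectic form on $\partial_SF$.
Theorem~\ref{t:symp} suggests that the choice at the vertex $S=\emptyset$ is
never obstructed. The obstructions at the other vertices remain to be found.

\end{document}
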